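# Dense orbits for derived categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a finite dimensional algebra over an algebraically closed field is derived discrete as soon as every irreducible component of each of its varieties of bounded complexes of projective modules contains a dense orbit. The corresponding statement for module varieties is known to be false. As an application, we characterize derived discrete algebras by the minimal elements of the degeneration order.

## Introduction

An algebra of finite representation type has finitely many orbits in each module variety, so every irreducible component contains a dense orbit. Chindris, Kinser and Weyman [CKW] studied the converse. They proved it for string algebras and for algebras with a preprojective component. Bleher, Chinburg and Huisgen-Zimmermann [BCH] proved it when the radical squares to zero. In general it fails: [CKW] contains wild algebras with a dense orbit in every component, and Kinser and Lara [KL] studied such algebras further. So generic modules do not detect the representation type.

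For derived categories the relevant spaces are the varieties $comproj^{\underline d}$ of Jensen, Su and Zimmermann [JSZ]; see also [HS, DJ, M]. They parameterize complexes of projective modules with prescribed terms. By [JSZ], $N$ lies in the orbit closure of $M$ exactly when there is a distinguished triangle $N\to M\oplus Z\to Z\to N[1]$, and one then writes $M\le_\Delta N$. The counterpart of finite type is due to Vossieck [V]: $A$ is *derived discrete* if $D^b(A)$ has only finitely many objects with given dimensions of homology.

We show that generic complexes, unlike generic modules, always detect this property.

**Theorem.** *Let $A$ be a finite dimensional algebra over an algebraically closed field $k$. The following are equivalent, where $\underline d$ runs through the bounded dimension arrays.*

1. *$A$ is derived discrete.*
2. *Each $comproj^{\underline d}$ has finitely many orbits.*
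3. *Each $comproj^{\underline d}$ has finitely many orbits that are minimal for $\le_\Delta$.*
4. *Each irreducible component of each $comproj^{\underline d}$ contains a dense orbit.*

The substance is $(4)\Rightarrow(1)$. Infinite families of complexes over non-discrete algebras are known [V, ZH], but such a family may lie in the closure of a single orbit. We have to find families which fill an open set.

For two-term complexes there is a related problem, Demonet's conjecture, on which Mousavand and Paquette [MP] recently made progress. Both its hypothesis and its conclusion are weaker than ours, and we do not settle it.

Section 1 collects criteria for openness. Section 2 realizes flags of modules over a self-injective algebra as an open set of complexes. Section 3 restricts the objects that can be attached to a tube, and Section 4 treats the attachment of an exceptional object. Section 5 proves the theorem by induction on the number of simple modules, and Section 6 gives some consequences.

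## 1. Definitions and first properties

We assume that $A$ is basic. We write $\operatorname{per}A=K^b(\operatorname{proj}A)$ and $\operatorname{Hom}^i(X,Y)=\operatorname{Hom}_{D^b(A)}(X,Y[i])$, and $\operatorname{Hom}^*$ for the sum over all $i$. Differentials lower the index. Subcategories carry their natural dg enhancements, and equivalences respect these.

An object $E$ is *rigid* if $\operatorname{End}^1(E)=0$ and *exceptional* if $\operatorname{End}^*(E)=k$. An *exceptional sequence* consists of exceptional objects with $\operatorname{Hom}^*(E_j,E_i)=0$ for $j>i$. We use the standard facts on mutations and admissible subcategories from [B].

A bounded dimension array $\underline d$ specifies a finite dimensional graded projective module. The scheme $comproj^{\underline d}$ consists of the differentials on this module, and its automorphism group $G$ acts by conjugation. Orbits correspond to isomorphism classes in $D^b(A)$, and rigid complexes have open orbits [JSZ]. We say that $A$ has **(DO)** if condition (4) holds. Equivalently, the union of the open orbits is always dense.

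Let $X\in D^b(A)$ have a projective resolution $P$, and let $\pi_nP$ be its naive truncation for large $n$. Complexes close to $\pi_nP$ are still exact just below degree $n$, so they are truncated resolutions of objects of $D^b(A)$. We call these objects *near* $X$. We call $X$ *open* if all objects sufficiently near $X$ are isomorphic to it.

The choices do not matter. A contractible summand of $P$ splits off from all nearby complexes, and a family of truncated resolutions can locally be prolonged because the last kernels form a vector bundle. For the same reason, a module is open if and only if its orbit in the module variety is open. Thus (DO) says that there are open objects arbitrarily near every object.

For perfect $N$, the function $X\mapsto\dim\operatorname{Hom}^i(N,X)$ is upper semicontinuous. It is locally constant wherever $\operatorname{Hom}^{i\pm1}(N,X)=0$, since the two adjacent differentials then have locally constant rank.

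A thick subcategory of $\operatorname{per}A$ is called *open* if it contains all objects sufficiently near its members. The left or right orthogonal of an object is open. Hence so is any subcategory generated by an exceptional sequence.

The next lemma is a form of the usual obstruction argument of deformation theory.

**Lemma 1.** *Let $T$ be a complex of finite dimensional $A$-$B$-bimodules in degrees $\ge0$, projective over $A$, and put $\Phi=T\otimes_B-$. Let $Y\in D^b(B)$. Suppose that the homology of $\Phi Y'$ lies in a fixed finite range for all $Y'$ near $Y$, and that $\operatorname{End}^i(Y)\to\operatorname{End}^i(\Phi Y)$ is surjective for $i=1$ and injective for $i=2$.*

*Then $\Phi$ maps each neighbourhood of $Y$ onto a neighbourhood of $\Phi Y$, up to isomorphism. If moreover $A$ has (DO), and $\Phi$ is injective on isomorphism classes near $Y$, then there are open objects arbitrarily near $Y$.*

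Proof. Replace $Y$ by a projective resolution. It suffices to show that $(g,Y')\mapsto g\cdot\pi_n\Phi Y'$ is smooth at $(1,\pi_nY)$. We test this on a small extension $R\to\bar R$ of artinian local algebras with kernel $I$.

For large $n$, a deformation of a truncated complex extends to the whole complex, compatibly with a given extension over $\bar R$. Indeed, lift the next differential arbitrarily. Its composite with the preceding one takes values in the cycles tensored with $I$, and can be removed by exactness and projectivity.

So let $\bar Y$ deform $Y$ over $\bar R$, and let $X$ lift $\Phi\bar Y$ to $R$. Lift the differential of $\bar Y$ to a map $\partial$. Then $c=\partial^2$ is a $2$-cocycle with coefficients in $I$, and $u=\partial_X-\Phi\partial$ satisfies $du=-\Phi c$. By injectivity we may change $\partial$ so that $c=0$. By surjectivity, $u=\Phi v+dh$ for a cocycle $v$. Now $\Phi(\partial+v)$ and $\partial_X$ are conjugate under $1+h$. This proves smoothness.

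Under the last hypothesis, $Y'$ is open whenever $\Phi Y'$ is. ∎

**Corollary 2.** *Let $A$ have (DO), and let $T\in\operatorname{per}A$ satisfy $\operatorname{End}^i(T)=0$ for $i\ne0$. Then $B=\operatorname{End}(T)^{op}$ has (DO), and the thick subcategory generated by $T$ is open.*

Proof. By [K], $T$ lifts to a complex of bimodules, and $T\otimes_B^{\mathbb L}-$ is fully faithful on $\operatorname{per}B$. Apply Lemma 1. ∎

In particular (DO) passes to $eAe$ for every idempotent $e$. It passes to $A^{op}$ by the duality $\operatorname{Hom}_A(-,A)$.

**From now until the end of Section 4, we assume that $A$ has (DO).**

**Lemma 3.** *For simple modules $S,S'$ we have $\dim\operatorname{Ext}^d(S,S')\le1$ if $d=1$ or $d\ge3$.*

Proof. The cones of maps $S[-1]\to S'[d-1]$ have no homology in two adjacent degrees. So objects near such a cone are again such cones. Two of them are isomorphic only if the maps are proportional. If the dimension were at least two, none of them would be open. ∎

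For perfect complexes $a,b$ and $f\in\operatorname{Hom}^1(b,a)$, define $X_f$ by the triangle $a\to X_f\to b\xrightarrow{f}a[1]$. For modules, statements like the following go back to [CS].

**Lemma 4.** *Assume one of the following.*

(i) *$a$ and $b$ are open, and $\operatorname{Hom}^i(a,b)=0$ for $|i|\le1$.*

(ii) *$\operatorname{Hom}^*(a,b)=0$, and for some $f$ the map $\operatorname{End}^1(a)\oplus\operatorname{End}^1(b)\to\operatorname{Hom}^2(b,a)$ given by composition with $f$ is injective.*

*Then $\operatorname{Aut}a\times\operatorname{Aut}b$ has a dense orbit in $\operatorname{Hom}^1(b,a)$, and $X_f$ is open for $f$ in this orbit.*

Proof. In case (i), regard block triangular complexes as complexes over the algebra of triangular $2\times2$ matrices over $A$. Their endomorphism complex is a subcomplex of the full one, with quotient the complex of maps from $a$ to $b$. So Lemma 1 applies to the forgetful functor. As $a$ and $b$ are open, every object near $X_f$ is some $X_{f'}$.

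In case (ii), $\operatorname{Hom}^1(b,a)\to\operatorname{End}^1(X_f)$ is surjective. The map $(g,f')\mapsto g\cdot X_{f'}$, with $f'$ a cocycle, has a smooth source and a surjective differential at $(1,f)$. So it is smooth there, and we reach the same conclusion.

By (DO), some $X_{f'}$ is open. Hence $X_{f''}\cong X_{f'}$ for general $f''$. Since $\operatorname{Hom}^0(a,b)=\operatorname{Hom}^{-1}(a,b)=0$, a morphism between two cones induces unique endomorphisms of $a$ and $b$. So isomorphic cones come from the same orbit. ∎

The last paragraph also shows that $X_f$ is indecomposable if $a$ and $b$ are and $f\neq0$. When $\operatorname{Hom}^1(b,a)=0$, case (i) says that $a\oplus b$ is open.

**Lemma 5.** *In the situation of Lemma 4, suppose that each of $a,b$ is a sum of pairwise non-isomorphic indecomposables, with $r$ summands in total. Then $\operatorname{Hom}^1(b,a)$ is not a direct sum of $r$ or more non-zero invariant subspaces.*

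Proof. The group is connected and solvable of rank $r$, so each subspace has a one-dimensional equivariant quotient. On the sum of $r$ such quotients the group acts through a torus. This torus has dimension less than $r$, because the common scalars act trivially. So there is no dense orbit. ∎

**Lemma 6.** *Let $(E,E')$ be an exceptional pair in $\operatorname{per}A$ and $W=\operatorname{Hom}^*(E,E')$. Then $\dim W^i\le1$ for all $i$, and $\dim W\le2$.*

Proof. The first claim is Lemma 5 with $r=2$.

Suppose that $w_1,w_2,w_3\in W$ are non-zero, of distinct degrees $d_1,d_2,d_3$. Let $V$ and $V'$ have bases $v_i$ and $v'_i$, where $\deg v_i=-d_i$ and $\deg v'_i=1+d_i-d_1-d_2-d_3$. Put $b=E\otimes V$ and $a=E'\otimes V'$. Define $f=\sum_jw_j\otimes f_j$ of degree one by
$$f_j(v_j)=0,\qquad f_j(v_i)=v'_l\quad\text{if }\{i,j,l\}=\{1,2,3\}.$$

An element of the kernel in (ii) is a pair of endomorphisms $\varphi$ of $V$ and $\varphi'$ of $V'$, of degree one, with $\varphi'f_j=\pm f_j\varphi$. Then $\varphi$ preserves each line $\ker f_j=kv_j$, so $\varphi=0$. The images of the $f_j$ span $V'$, so $\varphi'=0$.

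Thus (ii) holds. But $r=6$, and $\operatorname{Hom}^1(b,a)$ is a sum of at least six invariant lines. This contradicts Lemma 5. ∎

## 2. Flags over self-injective algebras

A *flagged module* is a chain of surjections of $A$-modules $Q_N\to\dots\to Q_0\to Q_{-1}=0$ with simple kernels $S_i\subseteq Q_i$. Flagged modules form an open subset of a module variety of $B=A\otimes k(N\to\dots\to0)$. After choosing adapted bases, they are the upper triangular representations of $A$ up to upper triangular base change.

**Proposition 7.** *If $A$ is connected, self-injective and not simple, then the flagged modules with open orbit are dense.*

Proof. Let $0\to\Omega\to P_1\to P_0\to A\to0$ be an exact sequence of bimodules with $P_0,P_1$ projective. Write $\Omega^i$ for the $i$-th tensor power over $A$. For a $B$-module $Q$ put $Q_i=Q_N$ for $i>N$, and define
$$(\Phi Q)_{2i+s}=P_s\otimes_A\Omega^i\otimes_AQ_i\qquad(i\ge0,\ s=0,1).$$
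The odd differentials come from $P_1\to P_0$. The even ones are the composites
$$P_0\otimes\Omega^i\otimes Q_i\to\Omega^i\otimes Q_{i-1}\to P_1\otimes\Omega^{i-1}\otimes Q_{i-1}.$$

The functor $\Phi$ is exact and is given by a complex of bimodules as in Lemma 1. If $Q$ is flagged, the homology of $\Phi Q$ consists of the modules $\Omega^i\otimes S_i$ in degree $2i$.

In degrees $\ge2N$, the complex $\Phi Q$ agrees with a functorial resolution of $Q_N$. Hence $\Phi Q\cong Q_N$ naturally in $D^b(A)/\operatorname{per}A$. This quotient is the stable module category [Ric].

A flagged module is filtered by the $B$-modules $\tilde S_i$, which have $S_i$ in the positions $\ge i$ and zero elsewhere. Consider the maps
$$\operatorname{Ext}_B^t(\tilde S_i,\tilde S_j)\to\operatorname{Hom}^t(\Phi\tilde S_i,\Phi\tilde S_j)=\operatorname{Ext}_A^{t+2j-2i}(\Omega^i\otimes S_i,\Omega^j\otimes S_j).$$
For $i\le j$ the source is $\operatorname{Ext}^t_A(S_i,S_j)$. The map is then bijective for $t\ge1$, since both sides can be computed in the stable category. For $i>j$ the source is zero, and so is the target when $t=1$. By the filtration, Lemma 1 applies at every flagged module.

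It remains to show that $\Phi Q\cong\Phi Q'$ implies $Q\cong Q'$. In the stable category, the tower of canonical truncations of $\Phi Q$ is the chain $Q_N\to\dots\to Q_0$. So we obtain stable isomorphisms $h_i:Q_i\to Q_i'$ which commute with the surjections up to maps factoring through projectives.

Such maps lift along surjections. We may therefore correct $h_1,h_2,\dots$ in turn to obtain strict commutativity. The induced maps $S_i\to S'_i$ are stable isomorphisms, hence non-zero. So all $h_i$ are isomorphisms. ∎

**Corollary 8.** *A local algebra with (DO) is $k$ or $k[\varepsilon]=k[x]/(x^2)$. A connected self-injective Nakayama algebra with two simple modules and Loewy length at least three does not have (DO).*

Proof. Consider a chain of $m-1$ linear maps between $m$ three-dimensional spaces, each with a complete flag. For $m\ge3$ there is no open orbit, since $9(m-1)>6m-1$.

Over the Nakayama algebra, take the flagged modules whose factors are three copies of one simple module, then three of the other, then three of the first. These are exactly such chains with $m=3$. This contradicts Proposition 7.

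By Lemma 3, a local algebra with (DO) is $k[x]/(x^m)$. Its flagged modules of dimension $3m$ are the strictly upper triangular matrices $x$ with $x^m=0$. Those in the conjugacy class $\mathcal O$ with three Jordan blocks of size $m$ form an open subset, of dimension $\frac12\dim\mathcal O=9m(m-1)/2$ by [S].

The space of strictly block upper triangular matrices with blocks of size three has the same dimension and meets $\mathcal O$. So it is an irreducible component. It maps equivariantly onto the space of chains, and therefore has no dense orbit when $m\ge3$. ∎

## 3. Strings and tubes

Let $Q$ be a quiver whose underlying graph is a cycle, with $p\ge1$ clockwise and $q\ge1$ anticlockwise arrows. Give the arrows integer degrees. Let $w$ be the sum of the clockwise degrees minus the sum of the anticlockwise ones, and assume $w\ne0$. Denote by $\mathcal S(Q)$ the perfect derived category of $kQ$, viewed as a dg algebra with zero differential.

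We recall its structure from [KYZ, KY] and [Rin]. Objects are given by finite dimensional graded modules, and
$$\operatorname{Hom}^i(X,Y)=\operatorname{Hom}_{kQ}(X,Y)_i\oplus\operatorname{Ext}^1_{kQ}(X,Y)_{i-1}.$$
As $w\neq0$, graded modules are representations of a union of infinite lines. So the indecomposables are the string modules, each graded uniquely up to shift. There are only finitely many objects of a given graded dimension.

Each arrow $\alpha$ defines a map between indecomposable projectives, with cone $C_\alpha$. The regular strings form two tubes, of ranks $p$ and $q$. Their simple objects are the $C_\alpha$ with $\alpha$ clockwise and anticlockwise respectively, and the Auslander–Reiten translation $\tau$ permutes these cyclically. For regular strings, the words top, socle and length refer to the tube. A regular string is exceptional if its length is less than the rank. The non-regular strings are all exceptional.

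The space $\operatorname{Hom}^*(C_\alpha,X)$ consists of the kernel and the cokernel of $\alpha$ acting on $X$. We call the elements of a homogeneous basis the *ends of type $\alpha$* of $X$. Every string has exactly two ends.

For arrows $\alpha,\beta$ of opposite orientation, let $\mathcal K_{\alpha\beta}$ consist of the objects with ends of these two types only. Contracting the other arrows identifies it with the category of a graded Kronecker quiver.

Let $\mathcal T_\alpha$ consist of the objects with ends of type $\alpha$ only. Put $w_\alpha=w$ if $\alpha$ is clockwise and $w_\alpha=-w$ otherwise. Then $\mathcal T_\alpha\simeq\mathcal T(w_\alpha)$, where $\mathcal T(w)$ is the derived category of finite dimensional dg modules over $k[x]$ with $\deg x=w$.

The indecomposables of $\mathcal T(w)$ are the shifts of $U_\ell=k[x]/(x^\ell)$. In $\mathcal T_\alpha$, the object $U_1$ is the string $F_\alpha$ with socle $C_\alpha$ whose length is the rank. The $F_\alpha$ in a tube generate it as a thick subcategory, because each simple object of a tube of rank at least two is a summand of the cone of a map between two of them.

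If a regular string $N$ has $m$ factors $C_\alpha$, then the restriction of $\operatorname{Hom}^*(N,-)$ to $\mathcal T_\alpha$ is represented by a shift of $U_m$. For $m\le\ell$,
$$\operatorname{Hom}^*(U_m,U_\ell)\text{ has a basis in the degrees }(\ell-j)w\text{ and }1-jw,\quad 1\le j\le m.\tag{1}$$
In particular these degrees depend only on $m$ and on the degrees of the ends of $U_\ell$.

The algebra $\operatorname{End}^*(U_1)$ is two-dimensional, with a generator of degree $1-w$. By Koszul duality, every exact dg functor from $\mathcal T(w)$ to $D^b(k)$ is represented by a finite sum of shifts of the modules $U_m$ and $k[x]$.

Write $\mathcal S^+(Q)$ for the thick subcategory generated by the clockwise tube. A *string category* is an open thick subcategory of $\operatorname{per}A$ equivalent either to some $\mathcal S(Q)$, or to some $\mathcal S^+(Q)$ with $1\le w\le p$. Its subcategories $\mathcal T_\alpha$ are again open.

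The following way of counting summands is modelled on the treatment of string algebras in [CKW].

**Lemma 9.** *Let $X$ lie in a string category, or in an open subcategory equivalent to $\mathcal T(w)$. Suppose that $X$ has $2r$ ends, and that the degrees of any two ends of the same type differ by at least two. Then this category contains an open object with ends of the same types and degrees. It is a sum of $r$ pairwise non-isomorphic strings.*

Proof. The types and degrees of the ends are constant near $X$. Apply (DO). ∎

In particular $U_\ell$ is open for $\ell\ge3$. For $w\ne1$ it is rigid by (1), and for $w=1$ it is determined by its ends.

**Proposition 10.** *Let $\mathcal T\simeq\mathcal T(w)$ be an open subcategory of $\operatorname{per}A$. Let $Y\in\operatorname{per}A$ be open and indecomposable, with $\operatorname{Hom}^*(\mathcal T,Y)=0$. Put $c=2$ if $|w|=1$, and $c=1$ otherwise.*

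(a) *The functor $\operatorname{Hom}^*(Y,-)$ on $\mathcal T$ is represented by a sum $M$ of shifts of modules $U_m$ with $m\le c$.*

(b) *Any two degrees in which $\operatorname{Hom}^*(Y,U_1)$ is non-zero differ by at most a constant depending only on $w$.*

Proof. (a) For large $\ell$, consider $U_\ell$ and its subquotient $U'=x^ck[x]/(x^{\ell-c})$. In either direction, the morphisms between them have degree $jw$ with $j\ge c$, or degree $1-jw$ with $j>c$. None of these is $-1$, $0$ or $1$. So $a=U_\ell\oplus U'$ is open by Lemma 4, and its automorphisms preserve both summands.

Suppose that, after a shift, $M$ has a summand $U_m$ with $m>c$, or a summand $k[x]$. Put $i=(\ell-c-1)w$. Put $i'=1-w$ in the first case and $i'=cw$ in the second. Then $\operatorname{Hom}^i(Y,-)$ and $\operatorname{Hom}^{i'}(Y,-)$ are non-zero on both $U_\ell$ and $U'$.

For large $\ell$, the summands of $b=Y[1-i]\oplus Y[1-i']$ admit no morphisms of degree $-1,0,1$ between them. So $b$ is open, and $\operatorname{Hom}^1(b,a)$ is a sum of four non-zero invariant subspaces. This contradicts Lemma 5.

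(b) By (a), it suffices to exclude summands $U_{m_1}[s_1]$ and $U_{m_2}[s_2]$ of $M$ with $|s_1-s_2|$ large compared to $|w|$. Suppose they exist, and take $\ell$ much larger still.

The four ends of $U_\ell[s_1]\oplus U_\ell[s_2]$ are then far apart. Lemma 9 gives an open object $a$ with the same ends. It has two summands, both of length at least two.

Put $i=(\ell-1)w$ and $i'=1-w$. By (1), each summand $M'$ of $M$ with $\operatorname{Hom}^i(M',a)\ne0$ owes this to exactly one end of $a$. Group these summands according to that end. Summands in different groups are shifted far from each other, so there are no morphisms of degree zero between them.

The resulting decomposition of $\operatorname{Hom}^i(Y,a)$ is therefore invariant under both $\operatorname{Aut}Y$ and $\operatorname{Aut}a$. It has at least two non-zero parts, coming from the two given summands. The same holds in degree $i'$. With $b=Y[1-i]\oplus Y[1-i']$, this again contradicts Lemma 5. ∎

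**Corollary 11.** *Let $\mathcal T\simeq\mathcal T(w)$ and $\mathcal T'\simeq\mathcal T(w')$ be open subcategories with $\operatorname{Hom}^*(\mathcal T,\mathcal T')=0$. Then $\operatorname{Hom}^*(\mathcal T',\mathcal T)=0$.*

Proof. Otherwise $\operatorname{Hom}^*(-,U_1)$ is a non-zero functor on $\mathcal T'$. Apply the description of functors above, using the $k$-duality of $\mathcal T'$. By (1), or directly for a summand $k[x]$, the values of this functor on the open objects $U_\ell'\in\mathcal T'$ occupy degrees arbitrarily far apart. This contradicts Proposition 10(b). ∎

**Corollary 12.** *Let $\mathcal T\simeq\mathcal T(w)$ be open. Let $E\in\operatorname{per}A$ be indecomposable with $\operatorname{End}^{>0}(E)=0$. If $\operatorname{Hom}^*(\mathcal T,E)=0$ and $\operatorname{Hom}^*(E,\mathcal T)\ne0$, then $E$ is exceptional.*

Proof. Suppose first that $\operatorname{End}^{-N}(E)\ne0$ for some $N\ge1$. Starting from $Y_0=E$ and $d_0=0$, we construct open indecomposable objects $Y_m$ with triangles $Y_{m-1}\to Y_m\to E[d_m]\to$.

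Let $d_{m+1}$ be the largest integer with $\operatorname{Hom}^1(E[d_{m+1}],Y_m)\ne0$. By the maximality of $d_m$, a non-zero map $E[d_m+N]\to E[d_m]$ lifts to $Y_m$; for $m=0$ this is trivial. Hence $d_{m+1}\ge d_m+2$, and $\operatorname{Hom}^i(Y_m,E[d_{m+1}])=0$ for $i\ge-1$. By Lemma 4, the general extension $Y_{m+1}$ is open and indecomposable.

The shifts $d_j$ are at least two apart. So the lowest degree of $\operatorname{Hom}^*(E,U_1)$ and the highest degree of $\operatorname{Hom}^*(E[d_m],U_1)$ both survive in $\operatorname{Hom}^*(Y_m,U_1)$. For large $m$ this contradicts Proposition 10(b).

Thus $\operatorname{End}^*(E)$ lies in degree zero. By Corollaries 2 and 8 it is $k$ or $k[\varepsilon]$. In the second case $E$ generates an open copy of $\mathcal T(1)$, which Corollary 11 excludes. ∎

## 4. Adding an exceptional object

**Proposition 13.** *Let $\mathcal S$ be a string category, and let $E\in\operatorname{per}A$ be exceptional with $\operatorname{Hom}^*(\mathcal S,E)=0\neq\operatorname{Hom}^*(E,\mathcal S)$. If $\mathcal S\simeq\mathcal S^+(Q)$ with $p=1$, so that $\mathcal S\simeq\mathcal T(1)$, assume also that $\operatorname{Hom}^*(E,U_1)$ vanishes outside two consecutive degrees.*

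*Then $\langle E,\mathcal S\rangle$ is equivalent to a category of the same form as $\mathcal S$, for a quiver obtained by subdividing one arrow of $Q$.*

Proof. We show that $\operatorname{Hom}^*(E,-)$ is represented on $\mathcal S$ by a shift of some $C_\alpha$. This suffices. Indeed, $\langle E,\mathcal S\rangle$ is determined by $\mathcal S$ and the representing object. If we subdivide $\alpha$, the cone of the first new map between projectives is an exceptional object with exactly these data.

*Step 1. The functor is represented by a regular object $M\in\mathcal S$.*

If $\mathcal S\simeq\mathcal S(Q)$, a representing object exists by admissibility. A non-regular summand would make $\dim\operatorname{Hom}^*(E,X)$ unbounded on exceptional strings $X$, contrary to Lemma 6.

If $\mathcal S\simeq\mathcal S^+(Q)$, it has a semiorthogonal decomposition into $\mathcal T_\alpha$ and the category generated by the exceptional sequence of the other $C_\gamma$. The functor is representable on $\mathcal T_\alpha$ by Proposition 10(a), and the second part is admissible. So it is representable on $\mathcal S$.

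In the case $\mathcal S(Q)$, let $(P,P')$ be the exceptional pair of projectives of $\mathcal K_{\alpha\beta}$. Then $\dim\operatorname{Hom}^*(E,P)$ is the number of factors $C_\alpha$ and $C_\beta$ in $M$. By Lemma 6,
$$M\text{ has at most two factors among }C_\alpha,C_\beta.\tag{2}$$

*Step 2. The restriction to $\mathcal T_\alpha$ is never represented by a shift of $U_m$ with $m\ge2$.*

By Proposition 10(a), we need only consider $m=2$ and $w_\alpha=\pm1$.

Let $w_\alpha=1$, so that $\operatorname{End}^*(F_\alpha)=k[\varepsilon]$ in degree zero. More generally, suppose that after shifting $E$ the space $W=\operatorname{Hom}^*(E,F_\alpha)$ lies in degrees $0$ and $1$, with $W^1\ne0$. By Lemma 4, $W^1$ is a cyclic $k[\varepsilon]$-module.

The general extension $T$ of $E$ by $F_\alpha$ is indecomposable. The algebra $\operatorname{End}^*(T)$ lies in degree zero and has dimension $3+\dim W^0-\dim W^1$. Corollaries 2 and 8 give
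$$\dim W^0<\dim W^1\le2.\tag{3}$$
For $U_2$ both dimensions are one, so this case is excluded.

Let $w_\alpha=-1$. Then $\mathcal S\simeq\mathcal S(Q)$, and by (2) the restriction to $\mathcal K_{\alpha\beta}$ is also represented by $U_2$. Normalize the maps $\alpha,\beta:P\to P'$ to have degrees $-1$ and $0$. Their cones are $F_\alpha$ and $F_\beta$.

On the two-dimensional spaces $\operatorname{Hom}^*(E,P)$ and $\operatorname{Hom}^*(E,P')$, it follows that $\beta$ induces a bijection and $\alpha$ a map of rank one. After shifting $E$, both spaces therefore lie in degrees $0$ and $1$. Moreover $\alpha e\ne0$ for $0\neq e\in\operatorname{Hom}^1(E,P)$.

Put $T_1=\operatorname{cone}(\beta)$ and $T_2=\operatorname{cone}(\beta e:E[-1]\to P')$. The defining triangles show that $\operatorname{Hom}^*(T_i,T_j)$ lies in degree zero. Its dimension is two for $i=j$ and one otherwise. Let $u:T_2\to T_1$ be induced by $e$ and the identity of $P'$, and let $v$ be the composite
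$$T_1\to P[1]\xrightarrow{\alpha}P'\to T_2.$$

Then $uv$ is the class of $\alpha$ in $\operatorname{End}(T_1)$, and $vu$ is the composite $T_2\to E\xrightarrow{\alpha e}P'\to T_2$. By the same triangles, both are non-zero. So $\operatorname{End}(T_1\oplus T_2)$ is the self-injective Nakayama algebra with two simple modules and Loewy length three. This contradicts Corollaries 2 and 8.

*Step 3. The part of $M$ in any one tube has length at most one.*

Suppose first that the tube has rank at least two. We claim that $\dim\operatorname{Hom}^*(E,Z)\le1$ for each exceptional string $Z$ in it.

Otherwise $\langle E,Z\rangle$ is a string category of Kronecker type, by Lemma 6. Let $C_\alpha$ be the socle of $Z$. As $\tau C_\alpha$ is not a factor of $Z$, we have $\operatorname{Hom}^*(F_\alpha,Z)=0\ne\operatorname{Hom}^*(Z,F_\alpha)$. So $\operatorname{Hom}^*(-,F_\alpha)$ is represented on $\langle E,Z\rangle$ by a non-zero object. It is therefore non-zero on one of the two tubes of $\langle E,Z\rangle$. This contradicts Corollary 11 and proves the claim.

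For distinct arrows $\alpha,\gamma$ belonging to our tube, there is an exceptional string $Z$ with socle $C_\alpha$ and top $\tau C_\gamma$. A summand of $M$ with top $C_\alpha$ contributes to $\operatorname{Hom}_{kQ}(M,Z)$. A summand with socle $C_\gamma$ contributes to $\operatorname{Ext}^1_{kQ}(M,Z)$.

By the claim, all tops and socles of the summands in this tube are therefore the same $C_\alpha$. Taking $Z=C_\alpha$ shows that there is only one summand. By Step 2 it has length one.

Next suppose that the rank is one and $\mathcal S\simeq\mathcal S(Q)$. By (2) and Step 2, we need only exclude that the restriction to $\mathcal K_{\alpha\beta}$ is represented by a sum of two shifts of $F_\alpha$. In that case $\alpha$ lies in the kernel of
$$\operatorname{Hom}^*(P,P')\to\operatorname{Hom}_k\big(\operatorname{Hom}^*(E,P),\operatorname{Hom}^*(E,P')\big).$$
This is a map from a space of dimension two to one of dimension four. Its cone computes $\operatorname{Hom}^*(R,P')$, where $R$ is the left mutation of $P$ through $E$. So the exceptional pair $(R,P')$ has a morphism space of dimension at least four, contrary to Lemma 6.

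Finally let $\mathcal S\simeq\mathcal T(1)$. By hypothesis (3) applies. Each summand of $M$ contributes two to $\dim W$. Hence $W^0=0$ and $\dim W^1=2$, so $M$ is a shift of $U_1$.

*Step 4. The object $M$ does not meet both tubes.*

Otherwise $M=M_1\oplus M_2$, with $M_1$ and $M_2$ shifts of $C_\alpha$ and $C_\beta$. Choose strings in $\mathcal T_\alpha$ and $\mathcal T_\beta$ whose ends are $D\ge2$ and $D'\ge D+2$ apart. Put $I=\{0,D,D',D+D'\}$.

Take two suitable shifts of each string and apply Lemma 9. We obtain an open object $a$ with four summands, such that $\operatorname{Hom}^i(M_j,a)=k$ for $i\in I$ and $j=1,2$. The object $b=\bigoplus_{i\in I}E[1-i]$ is rigid, and $\operatorname{Hom}^1(b,a)$ is a sum of eight invariant lines. This contradicts Lemma 5. ∎

**Corollary 14.** *If $A$ is connected and $\operatorname{per}A$ has a full exceptional sequence, then $\operatorname{per}A$ is equivalent to some $\mathcal S(Q)$ or to the derived category of a Dynkin quiver.*

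Proof. Let $\mathcal S$ be generated by a proper non-empty final segment of a full exceptional sequence. By connectedness, some earlier member $E$ has $\operatorname{Hom}^*(E,\mathcal S)\neq0$. Mutating the other members, we move $E$ next to the segment. In this way we can enlarge $\mathcal S$ one object at a time.

Suppose some full exceptional sequence contains a pair with a two-dimensional morphism space. Move this pair to the end. By Lemma 6 it generates a string category, and Proposition 13 gives the result.

Otherwise start with a single object, and suppose inductively that $\mathcal S$ is of connected Dynkin type. Let $M$ represent $\operatorname{Hom}^*(E,-)$. Each indecomposable $X\in\mathcal S$ belongs to a full exceptional sequence of $\mathcal S$, so $\dim\operatorname{Hom}^*(M,X)\le1$.

In an irreducible root system, the roots outside a hyperplane span the whole space, since their span is stable under the Weyl group. So for any two summands of $M$, some $X$ has non-zero Euler product with both. Hence $M$ is indecomposable.

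We may take $M$ to be projective for a suitable orientation [H]. Then $\langle E,\mathcal S\rangle$ is the derived category of a tree quiver. By Corollary 2, all representation spaces of this quiver have dense orbits. Its Tits form is therefore positive on non-zero dimension vectors, and the quiver is Dynkin. ∎

## 5. Dense orbits imply discreteness

We use Vossieck's theorem [V] in the following form. A connected basic derived discrete algebra is either derived equivalent to a Dynkin quiver, or is gentle with exactly one cycle in the underlying graph of its quiver.

Conditions (1) and (2) of the introduction are equivalent. In one direction, the terms of a complex bound its homology. In the other, the homology bounds each term of a minimal resolution, and a long enough truncation determines the object.

**Theorem 1.** *Let $A$ be connected with (DO). Then $\operatorname{per}A$ is equivalent to the derived category of a Dynkin quiver, to some $\mathcal S(Q)$, or to some $\mathcal S^+(Q)$ with $1\le w\le p$. In particular $A$ is derived discrete.*

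Proof. Under such an equivalence, the complexes in one $comproj^{\underline d}$ become graded modules of bounded graded dimension. There are finitely many of these, so the last assertion follows from the first.

Let $A$ be a counterexample to the first assertion with the least number of vertices. The list is closed under passing to opposite categories, so $A^{op}$ is also a counterexample. For a vertex $v$ put $e=1-e_v$ and $A_v=eAe$.

Write $i\to j$ if there is a non-zero radical map $Ae_i\to Ae_j$. A *cycle* will mean an oriented cycle for this relation. By Corollary 14, $\operatorname{per}A$ has no full exceptional sequence, so $A$ has a cycle.

*Step 1. If $A_v$ is connected and has a cycle, then $eAe_v$ and $e_vAe$ have infinite projective dimension over $A_v$.*

By minimality, $\mathcal S=\operatorname{per}A_v$ is on the list, and it is not of Dynkin type because $A_v$ has a cycle. It is the left orthogonal of the simple module $S_v$, hence a string category.

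Suppose that $eAe_v$ has finite projective dimension. Then
$$E=\operatorname{cone}\big(Ae\otimes^{\mathbb L}_{A_v}eAe_v\to Ae_v\big)$$
is perfect. It satisfies $\operatorname{Hom}^*(\mathcal S,E)=0$ and $\operatorname{per}A=\langle E,\mathcal S\rangle$. Since $\operatorname{End}^*(E)=\operatorname{Hom}^*(Ae_v,E)$, we have $\operatorname{End}^{>0}(E)=0$, and $\operatorname{End}^0(E)$ is local.

As $A$ is connected, $\operatorname{Hom}^*(E,\mathcal S)\ne0$. So $\operatorname{Hom}^*(E,\mathcal T_\alpha)\ne0$ for some $\alpha$, and $E$ is exceptional by Corollary 12.

If $A_v=k[\varepsilon]$, then $eAe_v$ is projective, so $E$ is a two-term complex and the extra hypothesis of Proposition 13 holds. In all cases that proposition puts $A$ on the list, a contradiction. For $e_vAe$ we apply the same argument to $A^{op}$.

We note a consequence. If $S_v$ has projective dimension one, then $eAe_v$ is projective, $S_v$ is exceptional, and $\operatorname{per}A=\langle S_v,\operatorname{per}A_v\rangle$. If $A_v$ has no cycle, this yields a full exceptional sequence. Together with Step 1, we obtain
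$$\operatorname{pd}S_v\ne1\quad\text{whenever }A_v\text{ is connected}.\tag{4}$$

*Step 2. Every shortest cycle $Z$ omits exactly one vertex $v$. Neither $e_ZAe_v$ nor $e_vAe_Z$ is projective over $C=e_ZAe_Z$.*

Let $n$ be the length of $Z$. If $n=1$, then $C=k[\varepsilon]$ by Corollary 8. If $n\ge2$, all indecomposable projectives are exceptional. Then (DO) for two-term complexes gives $\dim e_iAe_j\le1$ for all $i,j$. As $Z$ has no chords, in both cases $C$ is the cyclic Nakayama algebra with radical square zero.

For $w=p=n$, suitable shifts of the clockwise $C_\alpha$ have this algebra as their graded endomorphism algebra, concentrated in degree zero. So $\operatorname{per}C\simeq\mathcal S^+(Q)$, and $A\ne C$.

Choose $v\notin Z$ such that $A_v$ is connected. By Step 1, $A_v$ has infinite global dimension. By Vossieck's theorem it is gentle with one cycle. A simple module over a gentle algebra has infinite projective dimension exactly when its vertex lies on an oriented cycle of arrows with all consecutive products zero. So the cycle of $A_v$ has this form, and its vertex set is $Z$.

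By gentleness, an arrow joining this cycle has non-zero product with the adjacent arrow of the cycle. Hence projective $A_v$-modules restrict to projective $C$-modules. The simple modules outside $Z$ have finite projective dimension. It follows that an $A_v$-module has finite projective dimension if and only if its restriction to $C$ is projective. So $e_ZAe_v$ and $e_vAe_Z$ are not projective.

If there were further vertices, we could choose $u\notin Z\cup\{v\}$ with $A_u$ connected. The same reasoning for $A_u$ would make $e_ZAe_v$ projective. This proves Step 2. In particular, the quiver of $A$ is strongly connected.

*Step 3. The case $n\ge2$.*

Write $Z$ as $z_1\to\dots\to z_n\to z_1$. If $z_i\to v$ and $v\to z_j$, then $j-i\equiv1$ or $2$ modulo $n$, since $Z$ is shortest. So $v$ has at most two predecessors and at most two successors.

A non-zero composite $z_i\to z_{i+1}\to v$ would therefore make one of the modules in Step 2 projective. The same holds for $v\to z_i\to z_{i+1}$. So these composites vanish, for every shortest cycle.

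Suppose there is a non-zero composite through $v$. It has the form $z_i\to v\to z_{i+1}$. If $z_{i-1}\to v$, then replacing $z_i$ by $v$ gives a shortest cycle for which this composite is of the kind just excluded. The relation $v\to z_{i+2}$ is excluded in the same way.

Hence $A$ is a cyclic Nakayama algebra with exactly one non-zero path of length two. The top of its projective module of length three has projective dimension one, contrary to (4).

Thus the radical of $A$ squares to zero. Its quiver is strongly connected and is not a single cycle. The dimensions of the spaces $\operatorname{Ext}^d(S,S')$ count paths of length $d$, so they are unbounded. This contradicts Lemma 3.

*Step 4. The case $n=1$.*

Now $A$ has two vertices. By Lemma 3 there is exactly one arrow $a\in e_1Ae_2$, exactly one arrow $b\in e_2Ae_1$, and at most one loop at each vertex.

If there are no loops, $A$ is a Nakayama algebra, and (4) forces it to be self-injective. Its Loewy length is at least three because $n=1$. This contradicts Corollary 8.

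So let $\varepsilon$ be a loop at $1$. Since $e_1Ae_1=k[\varepsilon]$, all paths of length at least two from $1$ to $1$ vanish.

Suppose there is no loop at $2$. Then $e_1Ae_2$ is spanned by $a$ and $\varepsilon a$, and Step 2 gives $\varepsilon a=0$. Likewise $b\varepsilon=0$. For right modules, the first syzygy of $S_1$ is $S_1\oplus S_2$, and the first or second syzygy of $S_2$ is $S_1$. The Betti numbers are unbounded, contrary to Lemma 3.

Suppose finally that there is a loop $\eta$ at $2$. Then $A$ is the trivial extension of $k[\varepsilon]\times k[\eta]$ by $e_1Ae_2\oplus e_2Ae_1$. The space $U=e_1Ae_2$ is a cyclic module over $\Lambda=k[\varepsilon]\otimes k[\eta]$. By Step 2 it is projective over neither factor. So $U$ is $k$ or $\Lambda/\operatorname{soc}\Lambda$.

Grade $A$ by the number of arrows $a,b$ in a path. The part of degree one of the bar complex shows that $\operatorname{Tor}^\Lambda_2(U,k)$ is a summand of $\operatorname{Tor}_3^A(S_1,S_2)$. It has dimension three or two, again contrary to Lemma 3. ∎

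## 6. Consequences for the degeneration order

Proof of the theorem in the introduction. We have seen that $(1)\Leftrightarrow(2)$, and $(2)\Rightarrow(3)$ is clear.

By [JSZ], the order $\le_\Delta$ is given by orbit closures, so every complex is a degeneration of a minimal one. Under (3), the variety $comproj^{\underline d}$ is a finite union of orbit closures. These are irreducible, which gives (4).

Finally $(4)\Rightarrow(1)$ is Theorem 1, applied to each block of $A$. ∎

Chindris, Kinser and Weyman also ask whether a representation-infinite algebra can have a rigid module in every component. Rigid complexes have open orbits, so the corresponding question for complexes has a negative answer.

**Corollary 15.** *If $A$ is not derived discrete, then some $comproj^{\underline d}$ has an irreducible component which contains no rigid complex and infinitely many $\le_\Delta$-minimal orbits.*

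Proof. Take a component without a dense orbit. It contains no open orbit, hence no rigid complex. The points which lie on no other component and have maximal orbit dimension form a dense open subset of it. Their orbits are minimal, and there are infinitely many of them. ∎

**Example.** Let $\Lambda_n$ have an arrow $a:1\to2$ and a loop $b$ at $2$, with relations $b^n=b^2a=0$. By [CKW], every component of every module variety of $\Lambda_n$ has a dense orbit, although $\Lambda_n$ is wild for $n>6$.

For $n\ge3$ its varieties of complexes behave differently. Section 2 constructs a component without a dense orbit over $e_2\Lambda_ne_2=k[b]/(b^n)$, from $n$ general flags in $k^3$. By Corollary 2, $\Lambda_n$ has such a component too.
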